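\documentclass[reqno,a4paper]{amsart}
\renewcommand{\paragraph}{\subsubsection*}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Hypergeometric Sums with Algebraic Parameters]{The Membership Problem for Hypergeometric Sums with Algebraic Parameters}
\author{Claude}
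\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial sums of hypergeometric series are governed by inhomogeneous recurrences $f(n)u_n=g(n)u_{n-1}+h(n)$ with $f,g,h\in\Z[x]$. The Membership Problem asks whether the solution with a given initial value attains a given rational target.

We prove that this problem is decidable, for every $h$, every initial value and every target, when $f$ and $g$ have equal degree and their irrational roots satisfy a general-position condition. The condition holds, for instance, if $f$ is irreducible of degree at least two and $g$ does not arise from $f$ by an affine change of variable. The degree and the splitting fields are otherwise unrestricted. The proof shows that, unless $u_n$ is eventually a rational function of $n$, its denominator has linearly many prime factors larger than $n$ at every index beyond a computable threshold.
\end{abstract}

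\maketitle

\section{Introduction}

\paragraph{Background and Motivation}
The \emph{Membership Problem} for a class of recursively defined sequences is to decide whether a given sequence attains a given value. For recurrences with constant coefficients it amounts to the Skolem Problem, whose decidability was announced this month by several authors (see~\cite{Kravatskiy} for one proof and an account of the others). For \emph{P-finite} sequences, whose recurrences have polynomial coefficients, the problem is open already at order two.

Kenison, Nosan, Shirmohammadi, and Worrell~\cite{KNSW} studied the problem for hypergeometric sequences, which satisfy $f(n)u_n=g(n)u_{n-1}$. This paper takes the step from products to sums. We consider recurrences
\begin{equation}\label{eq:rel}
f(n)u_n=g(n)u_{n-1}+h(n)\qquad(n\geq1),
\end{equation}
where $f,g,h\in\Z[x]$ and $u_0\in\Q$. They include the question of whether a partial sum of a hypergeometric series equals a target $t$. Indeed, suppose that $f$ and $g$ have no positive integer roots, let $P\in\Z[x]$, and put
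\begin{equation}\label{eq:sum}
w_k:=\prod_{j=1}^k\frac{f(j)}{g(j)},\qquad s_n:=\sum_{k=0}^nP(k)w_k .
\end{equation}
Then $u_n:=(s_n-t)/w_n$ satisfies~\eqref{eq:rel} with $h=fP$, and $s_n=t$ if and only if $u_n=0$.

If the series converges to a limit other than $t$, then numerical approximation bounds the indices that need to be checked. However, the limit is a linear combination of values of generalised hypergeometric functions, and no method is known for testing it against a rational number. For irrational parameters this is out of reach even for Gauss's function ${}_2F_1$.

In~\cite{KNSW} the analogous obstacle is circumvented by finding a prime that divides $u_n$ but not the target. For sums this strategy meets a new difficulty. The valuation of a product can be read off from its factors. In~\eqref{eq:rel}, by contrast, a prime that divides $f(k)$ may also divide $g(k)u_{k-1}+h(k)$, a number that depends on the entire history of the sequence. Most of our work goes into showing that such cancellation cannot happen too often.

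\paragraph{Contributions}
Our hypothesis, \emph{admissibility} of the pair $(f,g)$, is defined in Section~\ref{sec:pre}. It holds whenever $f$ is irreducible of degree $d\geq2$, $\deg g=d$, and $g$ is not a constant multiple of $f(sx+r)$ for rationals $s>0$ and $r$. For admissible $(f,g)$ and arbitrary $h$ and $u_0$ we prove the following.
\begin{itemize}
\item Unless $u_n$ is eventually a rational function of $n$, there are computable $B,c>0$ such that, for all $n>B$, the denominator of $u_n$ has at least $cn$ prime factors larger than $n$ (Theorem~\ref{thm:primes}). In particular, $u_n$ has Weil height of order $n\log n$.
\item The Membership Problem is decidable (Theorem~\ref{thm:decide}). This covers the partial sums~\eqref{eq:sum}, and it extends to targets that are themselves P-finite sequences (Corollary~\ref{cor:sums}).
\end{itemize}

The proof has two halves. First we find many $k\leq n$ for which a large prime divides $f(k)$ but none of the later coefficients in the recurrence. Unless it cancels at step $k$, such a prime stays in the denominator up to step $n$. This half rests on two results from December 2026: a power gain in Chebyshev's problem on large prime factors of polynomial values~\cite{Hu,Lee}, and the effective form of Vojta's inequality~\cite{OpenAI}.

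In the second half we treat the roots of $fg$ as variables, so that cancellation at step $k$ becomes a condition of codimension two. An auxiliary polynomial that vanishes on these conditions across $m$ dyadic ranges of $k$ needs degree proportional to $\sqrt m$. The divisibility that it gains from the cancelling primes is proportional to $m$. For large $m$ the polynomial must therefore vanish at many integer shifts of the actual parameters. We rule this out with an arithmetic zero estimate for integer-valued polynomials (Theorem~\ref{thm:zero}).

\paragraph{Related Work}
For hypergeometric sequences, Membership was shown to be decidable for rational parameters in~\cite{NPSW}. The paper~\cite{KNSW} treats coefficients with distinct splitting fields, and monic coefficients that split over a quadratic field. Linear lower bounds on the height for some further classes appear in~\cite{KKLSSW}, and an approach through transcendence theory in~\cite{Kenison}. These works all concern the case $h=0$.

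The sequences~\eqref{eq:rel} are P-finite of order at most two. The procedures for second-order sequences in~\cite{KP,KKLLMOWW,NOW} restrict the degrees of the coefficients, exclude certain initial values, or reduce to open questions about minimal solutions. The hard initial values in our setting are precisely the minimal ones. We know of no earlier procedure that handles all initial values for a generic family of recurrences~\eqref{eq:rel}.

Several of our tools are classical. Applying Vojta's inequality on a blow-up to bound common divisors is due to Silverman~\cite{Silverman}, and we count lattice points by divided differences as in~\cite{BP}. The zero estimate begins with the argument of Masser--W\"ustholz and Philippon~\cite{Philippon}, and its use of an algebraic dependence relation is modelled on~\cite{Jelonek}. Lemma~\ref{lem:test} is in the spirit of Shidlovskii's lemma~\cite{Shidlovskii}. Binomial bases for auxiliary polynomials go back to Fel'dman.

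\paragraph{Structure}
Section~\ref{sec:pre} fixes our hypotheses and states the two recent results that we use. Section~\ref{sec:isolated} constructs the large primes, and Section~\ref{sec:tame} proves the zero estimate. Section~\ref{sec:shift} studies the effect of shifting the parameters. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:discussion} describes the cases that remain open. Two algebraic lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

\paragraph{Admissible recurrences}
Call algebraic numbers $\gamma$ and $\gamma'$ \emph{related} if $\gamma'=s\gamma+r$ for some $s,r\in\Q$ with $s>0$. The pair $(f,g)$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\deg f=\deg g$, and $f$ has no positive integer root;
\item[(A2)] $f$ has an irrational root, and has at least as many irrational roots as $g$, counted with multiplicity;
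\item[(A3)] each irrational root of $f$ is a simple root of $fg$ and is related to no other root of $fg$.
\end{enumerate}
Distinct roots of an irreducible polynomial are never related. Otherwise the map $x\mapsto sx+r$ would permute the roots, hence have finite order, hence be the identity. This justifies the sufficient condition given in the introduction.

Write $d:=\deg f\geq2$. Let $\alpha_1,\dots,\alpha_d$ be the roots of $f$ and $\beta_1,\dots,\beta_d$ those of $g$.

\paragraph{Standard form}
Adding a polynomial $\varphi(n)$ to $u_n$ adds
\[\nabla\varphi:=f(x)\varphi(x)-g(x)\varphi(x-1)\]
to $h$. We allow $h\in\Q[x]$, and call an instance \emph{standard} if:
\begin{enumerate}
\item[(S1)] $\sum\alpha_i<\sum\beta_i$ in case $f$ and $g$ have the same leading coefficient;
\item[(S2)] $\deg h<d'$, where $d':=d-1$ if the leading coefficients agree and $d':=d$ otherwise.
\end{enumerate}
To arrange (S1), let $f_1$ be the primitive factor of $f$ whose roots are the irrational roots of $f$. Since $g$ is invertible modulo $f_1$, there is $\varphi\in\Q[x]$ with $f_1\mid h+\nabla\varphi$. Then $(u_n+\varphi(n))/f_1(n+1)$ satisfies an admissible recurrence in which $f_1(x)$ is replaced by $f_1(x+1)$. Repeating this step lowers $\sum\alpha_i$ as far as we need.

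Under (S1) we have $\deg\nabla x^j=j+d'$ for all $j\geq0$. For equal leading coefficients this is because the top coefficient of $\nabla x^j$ is a non-zero multiple of $j-\sum\alpha_i+\sum\beta_i$. So (S2) can be arranged by a unique choice of $\varphi$.

These steps change the set of primes $p>n$ in the denominator of $u_n$ by boundedly many elements. Thus it suffices to prove Theorem~\ref{thm:primes} for standard instances.

\paragraph{Notation}
Throughout, $\K$ is a Galois number field containing all the algebraic numbers under consideration, and $\OO$ is its ring of integers. The \emph{size} of an element of $\K$ is the largest modulus of its conjugates, and $\hgt$ is the absolute logarithmic Weil height. We use Siegel's lemma and standard properties of heights from~\cite{BG}.

The letter $X$ denotes a large integer. Implied constants, and the threshold in the phrase ``for large $X$'', are computable from the data fixed before $X$.

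\paragraph{Large prime factors}
The following result was proved by Lee and, independently, by Hu~\cite{Hu}.

\begin{theorem}[{\cite[Theorem 1.1]{Lee}}]\label{thm:lee}
Let $F\in\Z[x]$ be irreducible over $\Q$, of degree at least two. There are explicit $c,\delta>0$, depending only on $\deg F$, such that for all large $X$ at least $cX$ integers $k\in(X,2X]$ have the property that $F(k)$ has a prime factor larger than $k^{1+\delta}$.
\end{theorem}

The threshold for $X$ is not made explicit in~\cite{Lee}, but it is computable from $F$. The proof uses only Weil's bound, the Erd\H{o}s--Tur\'an inequality, and the prime ideal theorem for the fixed field defined by $F$, all of which are effective.

\paragraph{Vojta's inequality}
We need only the case of rational points. The statement below is the one applied in~\cite[Proposition 2.4]{Kravatskiy}.

\begin{theorem}[{\cite[Theorem A]{OpenAI}}]\label{thm:vojta}
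Let $V$ be a smooth projective variety over $\Q$, let $\partial$ be a normal crossings divisor on $V$, let $A$ be a big line bundle, and let $\varepsilon>0$ be rational. Given a model and height presentations, one can compute a proper closed subset $Z\subset V$ and a constant $C$ such that
\[\hgt_{K_V+\partial}(x)\leq N^{(1)}(\partial,x)+\varepsilon\hgt_A(x)+C\qquad(x\in V(\Q)\setminus Z).\]
Here $N^{(1)}(\partial,x)$ is the sum of $\log p$ over the primes $p$ at which $x$ meets $\partial$.
\end{theorem}

\section{Isolated Primes}\label{sec:isolated}

In this section we show that a large prime at which $\alpha$ is congruent to a small integer rarely has the same property for another algebraic number $\gamma$.

\begin{proposition}\label{prop:shared}
Let $1,\alpha,\gamma\in\K$ be linearly independent over $\Q$, let $\delta,\varepsilon\in(0,1)$, and let $C\geq1$. For large $X$, there are at most $\varepsilon X$ integers $k\in(X,2X]$ for which some integer $j$ with $|j|\leq CX$ and some prime $\pp$ of $\K$ above a prime $p>X^{1+\delta}$ satisfy
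\[\alpha\equiv k\quad\text{and}\quad\gamma\equiv j\pmod\pp .\]
\end{proposition}

\begin{proof}
Fix witnesses $j_k$ and $\pp_k$ for each such $k$. The $\pp_k$ are distinct, since each lies above a prime larger than $X$. Put $W:=\lfloor X^{\delta/2}\rfloor$. For integers $x\in[X-W,2X]$ let $S_x$ be the set of points $(k,j_k)$ with $x<k\leq x+W$. It suffices to show that $|S_x|\leq\varepsilon W/2$ for all but $O(1)$ values of $x$.

\emph{Step 1: $S_x$ lies on a curve of bounded degree.}
Let $s:=\lceil8/\delta\rceil$. Give $\A^{2s+1}$ the coordinates $x,w_1,y_1,\dots,w_s,y_s$. For each $i$, blow up the locus on which $(x+w_i,y_i)$ is a conjugate of $(\alpha,\gamma)$. The result is the product of $\A^1$ with $s$ blown-up planes. It is smooth and defined over $\Q$, and we denote its exceptional divisors by $\mathcal E_1,\dots,\mathcal E_s$.

By effective resolution of singularities, this variety is the complement of a normal crossings divisor $\partial$ in a smooth projective variety $V$ on which the blow-down extends to a morphism $\pi\colon V\to(\PP^1)^{2s+1}$. Put $A:=\pi^*\OO(1,\dots,1)$. The standard volume form has double poles at infinity, and logarithmic forms pull back to logarithmic forms. Hence $K_V+\partial$ is linearly equivalent to $-A+\sum_i\mathcal E_i$ plus an effective divisor supported on $\partial$.

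Integer points of $\A^{2s+1}$ have $N^{(1)}(\partial,\cdot)=O(1)$. So Theorem~\ref{thm:vojta} yields a non-zero polynomial $\Theta$ such that
\begin{equation}\label{eq:vojta}
\sum_i\hgt_{\mathcal E_i}\leq(1+\delta/8)\hgt_A+O(1)
\end{equation}
at all integer points where $\Theta\neq0$.

Now take any $s$ elements $(x+w_i,y_i)$ of $S_x$. At the corresponding integer point each $\hgt_{\mathcal E_i}$ is at least $(1+\delta)\log X-O(1)$, whereas
\[\hgt_A\leq(1+s\delta/2+s)\log X+O(1)\leq s(1+5\delta/8)\log X+O(1).\]
Since $(1+\delta/8)(1+5\delta/8)<1+\delta$, inequality~\eqref{eq:vojta} fails for large $X$. Thus $\Theta$ vanishes at the point.

For all but $O(1)$ values of $x$, we have found a non-zero polynomial of degree at most $\deg\Theta$ that vanishes on the Cartesian power $S_x^s$. Then some non-zero polynomial of degree at most $\deg\Theta$ vanishes on $S_x$, because a tensor product of injective evaluation maps is injective.

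\emph{Step 2: counting points on the curve.}
Fix an integer $r\geq2$ with $W^r\geq X^2$ for large $X$. Apart from $O(1)$ points, $S_x$ is covered by the graphs of $O(1)$ semialgebraic functions $\phi$ of bounded complexity with $|\phi|\leq CX$. The first $r$ derivatives of each $\phi$ are piecewise monotone, with $O(1)$ pieces. A monotone function bounded by $T$ has derivative of modulus greater than $T/\ell$ only on a set of measure at most $2\ell$. Applying this $r$ times, we can delete $O(1)$ intervals of total length at most $\varepsilon W/4$ so that, on what remains,
\[\phi^{(i)}=O(X/W^i)\qquad(0\leq i\leq r).\]

Cut the remaining intervals into blocks of length at most $L$, where $L$ is a large integer constant. Consider the points of $S_x$ on one graph over one block, and suppose that there are more than $r$ of them. Their divided differences lie in $\frac1{L!}\Z$, and those of order $i$ are $O(X/W^i)$. For large $X$ those of order $r$ therefore vanish. So the points lie on the graph of a polynomial
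\[\Phi(T)=\sum_{i<r}c_i(T-k_1)\cdots(T-k_i),\qquad c_i\in\tfrac1{L!}\Z,\quad c_i=O(X/W^i),\]
where the $k_i$ belong to the block.

We claim that $\Phi(\alpha)\neq\gamma$. If $\deg\Phi\leq1$, this follows from linear independence. If $\deg\Phi=i\geq2$, then the top term of $\Phi(\alpha)$ has modulus $\gg X^i$, while the other terms are $o(X^i)$. This proves the claim.

Thus $\Phi(\alpha)-\gamma$ is non-zero, has bounded denominator, and has size $O(X^r)$. It is divisible by $\pp_k$ for each of our points. So for large $X$ there are at most $r[\K:\Q]$ points, a bound independent of $L$. Choosing $L$ large gives $|S_x|\leq\varepsilon W/2$.
\end{proof}

\begin{proposition}\label{prop:isolated}
Let $\alpha\in\K$ be irrational and let $\mathcal A\subseteq\Z$ be a residue class. There are computable $\kappa,\delta>0$ with the following property. Given a finite set $\Gamma\subset\K$ and $C\geq1$, for large $X$ there are at least $\kappa X$ integers $k\in\mathcal A\cap(X,2X]$, each with a prime $\pp_k$ of $\K$ above a prime $p>X^{1+\delta}$, such that:
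\begin{enumerate}
\item[(P1)] $\alpha\equiv k\pmod{\pp_k}$;
\item[(P2)] if $\gamma\in\Gamma$ is congruent modulo $\pp_k$ to an integer $j$ with $|j|\leq CX$, then $\gamma=s\alpha+r$ and $j=sk+r$ for some $s,r\in\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:lee} to the minimal polynomial of $\alpha$ composed with a parametrisation of $\mathcal A$. Since $\K$ is Galois, for suitable $\kappa$ and $\delta$ we obtain $2\kappa X$ integers $k$ that satisfy (P1). By Proposition~\ref{prop:shared}, we can discard at most $\kappa X$ of them so that no $\gamma\in\Gamma$ outside $\Q\alpha+\Q$ is congruent to any $j$ in the stated range.

If $\gamma=s\alpha+r$ is congruent to $j$, then $\pp_k$ divides the rational number $j-sk-r$. This number has bounded denominator and modulus $O(X)$, so it is zero.
\end{proof}

\section{Tame Polynomials}\label{sec:tame}

Let $z=(z_1,\dots,z_e)$ and write $\binom z\mu:=\prod_i\binom{z_i}{\mu_i}$. A polynomial $G\in\K[z]$, depending on $X$, is \emph{tame} if:
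\begin{itemize}
\item its degree is $O(X)$;
\item it maps $\Z^e$ into $\OO$;
\item its conjugates are bounded by $e^{O(X)}$ on polydiscs of radius $O(X)$ about the origin.
\end{itemize}
By Newton's interpolation formula, it is equivalent that $G$ be an $\OO$-linear combination of the $\binom z\mu$ with $|\mu|=O(X)$, with coefficients of size $e^{O(X)}$. Tameness is preserved by sums of $X^{O(1)}$ terms, by products of $O(1)$ factors, and by integer translations of length $O(X)$.

\begin{lemma}\label{lem:taylor}
There is a positive integer $\mathsf L=e^{O(X)}$ with the following property. Let $G$ be a product of $M\geq1$ tame polynomials, and let $c$ be a Taylor coefficient of $G$ of total order $j$ at an integer point of length $O(X)$. Then $\mathsf L^jc$ lies in $\OO$ and has size $e^{O((M+j)X)}$.
\end{lemma}

\begin{proof}
Let $\mathsf L$ be the least common multiple of the positive integers up to the degree bound for the factors. For $i$ within this bound, the coefficient of $w^j$ in $\binom wi$ is a signed sum of reciprocals of products of $j$ such integers. Hence $\binom{\mathsf Lw}i\in\Z[w]$. By Vandermonde's identity, substituting $z^0+\mathsf Lw$ into a tame polynomial gives an element of $\OO[w]$ whenever $z^0\in\Z^e$. The bound on the size is Cauchy's inequality.
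\end{proof}

A tame polynomial can vanish on a box of integer points of side proportional to $X$. The next result shows that it cannot do so on a generic algebraic translate of such a box.

\begin{theorem}\label{thm:zero}
Let $\tau\in\K^e$ be such that $1,\tau_1,\dots,\tau_e$ are linearly independent over $\Q$. Let $\Lambda\subseteq\Z^e$ have finite index and let $\eta>0$. For large $X$, no non-zero tame polynomial vanishes at all the points $\tau+v$ with $v\in\Lambda$ and $|v|\leq\eta X$.
\end{theorem}

\begin{proof}
Suppose that $G$ is such a polynomial.

\emph{Step 1: finding a rational direction.}
Put $t:=\eta X/e$ and $S_y:=\{v\in\Lambda:|v|\leq y\}$. For $0\leq i\leq e$, let $V_i\subset\C^e$ be the common zero set of the translates $G(z+v)$ with $v\in S_{it}$. Then $\tau\in V_e$ and $V_{i+1}+S_t\subseteq V_i$.

Let $d_i$ be the largest dimension of a component of $V_i$ that meets $\tau+\Lambda$. As $e>d_0\geq\dots\geq d_e\geq0$, there is an $i$ with $d_i=d_{i+1}=:s$. Let $Z$ be an $s$-dimensional component of $V_{i+1}$ that meets $\tau+\Lambda$. Then $Z+v$ is a component of $V_i$ for every $v\in S_t$.

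By B\'ezout's inequality, $V_i$ has $O(X^{e-s})$ components of dimension $s$. So the stabiliser $\Sigma$ of $Z$, a linear subspace of dimension at most $s$, contains $\gg X^s$ points of $S_{2t}$. For large $X$ this forces $\Sigma$ to be a rational subspace of dimension $s$, and $\Sigma\cap\Z^e$ to have bounded covolume. Hence $Z$ is a coset of $\Sigma$, and there are $\gg X^{e-s}$ distinct translates $Z+v$ with $v\in S_t$.

Choose a non-zero integer linear form $\lambda$ that vanishes on $\Sigma$ and has bounded coefficients. Put
\[\Phi(z):=\binom{\lambda(z)}X+\lambda'(z),\]
where $\lambda'$ is another integer linear form vanishing on $\Sigma$. Then $\Phi$ is constant on each $Z+v$. By avoiding $X^{O(1)}$ hyperplanes, we can choose $\lambda'$ with coefficients of size $X^{O(1)}$ so that distinct translates give distinct constants. The polynomial $\Phi$ is tame.

\emph{Step 2: these constants have large height.}
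The number $\lambda(\tau)$ is irrational. Let $p\leq X$ be a prime, outside a fixed finite set, that does not split completely in $\Q(\lambda(\tau))$. There is a prime $\pp\mid p$ of $\K$ at which $\lambda(\tau)$ is not congruent to a rational integer. Consequently $v_\pp(\Phi(Z+v))=-v_\pp(X!)$ for every $v\in\Lambda$.

By Mertens' theorem for $\Q(\lambda(\tau))$, the sum of $(\log p)/p$ over these primes is at least $\frac12\log X-O(1)$. Therefore
\begin{equation}\label{eq:large}
\hgt(\Phi(Z+v))\gg X\log X .
\end{equation}

\emph{Step 3: these constants are roots of a small polynomial.}
We choose $G_1,\dots,G_{e-s}$, one at a time, as integer combinations of the translates that define $V_i$. At each stage the zero set of the polynomials already chosen has $X^{O(1)}$ components that contain some $Z+v$. None of them lies in $V_i$, since they have dimension greater than $s$. So a combination with coefficients of size $X^{O(1)}$ vanishes on none of them. The $G_j$ are thus tame, and they form a system of parameters in the local ring of $\C^e$ along each $Z+v$.

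Renumber the coordinates so that $z_1,\dots,z_s$ are independent on $\Sigma$. For $\mu\in\Z_{\geq0}^s$ write $\mu_j=q_jX+r_j$ with $0\leq r_j<X$, and set
\[B_\mu:=\prod_{j\leq s}\binom{z_j}X^{q_j}\binom{z_j}{r_j}.\]
These polynomials are linearly independent. We look for a non-trivial identity
\begin{equation}\label{eq:perron}
\sum_{\gamma,\mu}R_{\gamma,\mu}(\Phi)\,B_\mu\,G_1^{\gamma_1}\cdots G_{e-s}^{\gamma_{e-s}}=0,
\end{equation}
where $0\leq\gamma_j<M$, $0\leq\mu_j<MX$, and each $R_{\gamma,\mu}\in\OO[T]$ has degree less than $M$.

There are $M^{e+1}X^s$ unknown coefficients. Each is multiplied by a product of $O(M)$ tame polynomials, so the left-hand side has degree $O(MX)$. It is therefore enough to make its Taylor coefficients up to order $O(M)$ in each variable vanish at every point of $\{0,\dots,X-1\}^e$. This gives $O((MX)^e)$ linear equations. Take $M$ to be a large constant multiple of $X^{e-s}$. By Lemma~\ref{lem:taylor} and Siegel's lemma, there is a non-trivial solution of size $e^{O(MX)}$.

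Choose $R:=R_{\gamma,\mu}\neq0$ with $|\gamma|$ minimal. A system of parameters is analytically independent~\cite[Proposition 11.20]{AM}. So~\eqref{eq:perron} implies that $\sum_{\mu'}R_{\gamma,\mu'}(\Phi)B_{\mu'}$ vanishes on each $Z+v$. There $\Phi$ is constant and the $B_{\mu'}$ are linearly independent, whence $R(\Phi(Z+v))=0$.

The heights of the roots of $R$ sum to $O(MX)=O(X^{e-s+1})$. But by~\eqref{eq:large} the sum is $\gg X^{e-s+1}\log X$. This is a contradiction for large $X$.
\end{proof}

\section{Shifting the Parameters}\label{sec:shift}

Fix an admissible standard instance with $(h,u_0)\neq(0,0)$. Let $1,\tau_1,\dots,\tau_e$ be a basis for the $\Q$-span of $1$ and the roots of $fg$. There are unique affine forms $a_i,b_i\in\Q[z]$ with $\alpha_i=a_i(\tau)$ and $\beta_i=b_i(\tau)$. Let $f_z$ and $g_z$ have the same leading coefficients as $f$ and $g$, and have roots $a_i(z)$ and $b_i(z)$ respectively. The sums $\sum a_i$ and $\sum b_i$ are constant, because they are rational at $\tau$.

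Let $E$ be the vector space of pairs $\xi=(H,y)$, where $H$ is a polynomial of degree less than $d'$ and $y$ is a scalar. Our instance is the point $\xi_0:=(h,u_0)$. Put $\Pi_k:=f_z(1)\cdots f_z(k)$ and define
\[N_0:=y,\qquad N_k:=g_z(k)N_{k-1}+H(k)\Pi_{k-1}.\]
Then $y_k:=N_k/\Pi_k$ solves the recurrence with data $(f_z,g_z,H,y)$, and $u_k=y_k(\tau,\xi_0)$. The polynomial $N_k(z,\xi)$ is linear in $\xi$ and has degree at most $dk$ in $z$.

\subsection{Contiguity}
Let $\mathcal L$ consist of the non-constant forms among the $a_i$, the $b_j$ and the differences $a_i-b_j$. Let $\mathcal R$ be the ring obtained from $\Q[z]$ by inverting $\ell+j$ for all $\ell\in\mathcal L$ and $j\in\Z$. Its elements are regular on $\tau+\Q^e$. Let $\Lambda_0\subset\Q^e$ be the lattice on which the linear parts of all $a_i$ and $b_i$ take integer values.

The next lemma is a version of the classical contiguity relations. It is proved in Appendix~\ref{app:contiguity}.

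\begin{lemma}\label{lem:contiguity}
For each $v\in\Lambda_0$ one can compute $T_v(z)\in\mathrm{GL}(E\otimes\mathcal R)$ with the following properties.
\begin{enumerate}
\item[(C1)] $T_{v+v'}(z)=T_{v'}(z+v)\,T_v(z)$.
\item[(C2)] For each non-constant form $a=a_i$ there is a unit $U$ of $\mathcal R$ such that, for all large $k$,
\[N_{k'}(z+v,T_v(z)\xi)=U(z)\,N_k(z,\xi)\quad\text{on the hyperplane }a(z)=k,\]
where $k':=k+a(v)-a(0)$.
\item[(C3)] The sequence $y_k(\tau+v,T_v(\tau)\xi_0)$ equals $\rho(k)u_k+\rho'(k)$ for some rational functions $\rho\neq0$ and $\rho'$.
\end{enumerate}
\end{lemma}

Set $\xi_v:=T_v(\tau)\xi_0$ and $x_v:=(\tau+v,\xi_v)$. By (C1), $\xi_v$ arises from $\xi_0$ by applying $O(|v|)$ matrices, each a specialisation of one of finitely many fixed matrices. Hence
\begin{equation}\label{eq:height}
\hgt(\xi_v)=O\bigl(1+|v|\log(2+|v|)\bigr).
\end{equation}

\subsection{Relations on the orbit}
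Fix a subgroup $\Lambda\subseteq\Lambda_0$ of finite index, and call $\{x_v:v\in\Lambda\}$ the \emph{orbit}. Put $\F:=\K(z)$. A \emph{form} is an element of $\F[\xi]$ that is homogeneous in $\xi$, and it is \emph{polynomial} if its coefficients lie in $\K[z]$. The group $\Lambda$ acts on forms by $(\sigma_vQ)(z,\xi):=Q(z+v,T_v(z)\xi)$.

\begin{lemma}\label{lem:test}
Let $Q\neq0$ be a polynomial form of degree $\nu$. The $\F$-span of $\{\sigma_vQ:v\in\Lambda\}$ has a basis $Q_1,\dots,Q_\rho$ consisting of forms $\sigma_vQ$ with $|v|$ bounded in terms of $\nu$ and $\Lambda$. Let $G$ be a non-zero $\rho\times\rho$ minor of the coefficient matrix of this basis. If, for some $v_0\in\Lambda$, we have $G(\tau+v_0)\neq0$ and all the $Q_i$ vanish at $x_{v_0}$, then $Q$ vanishes on the whole orbit.
\end{lemma}

\begin{proof}
Consider the span of the $\sigma_vQ$ for which $v$ has word length at most $j$ in a basis of $\Lambda$. It grows strictly with $j$ until it is invariant, and its dimension is bounded in terms of $\nu$. This proves the first assertion.

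By Cramer's rule, every $\sigma_vQ$ is a combination of the $Q_i$ with coefficients regular at $\tau+v_0$. So $Q(x_{v_0+v})=(\sigma_vQ)(x_{v_0})=0$.
\end{proof}

Let $I_i$ be the $\F$-span of the polynomial forms of degree $i$ that vanish on the orbit. It is $\Lambda$-invariant. Every polynomial form $Q\in I_i$ vanishes on the orbit. Indeed $cQ$ does so for some non-zero $c\in\K[z]$, and we can apply Lemma~\ref{lem:test} at a point where neither $G$ nor the relevant translates of $c$ vanish.

Let $R=\bigoplus_iR_i$ be the quotient of $\F[\xi]$ by the ideal $\bigoplus_iI_i$, and put $r_i:=\dim_\F R_i$. Since $\xi_0\neq0$, we have $r_i\geq1$ for all $i$. The following is proved in Appendix~\ref{app:relations}.

\begin{lemma}\label{lem:relations}
The space $I_i$ is computable from $\Lambda$ and $i$. Moreover, for some choice of $\Lambda$ the ring $R\otimes_\F\overline\F$ is a domain.
\end{lemma}

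\subsection{Non-degeneracy}
Let $\epsilon_1(z),\epsilon_2(z),\dots$ be polynomial vectors forming a basis for the subspace of $E\otimes\F$ annihilated by $I_1$. For a non-constant form $a=a_i$, call the pair $(a,k)$ \emph{degenerate} if every $N_k(z,\epsilon_j(z))$ vanishes on the hyperplane $a(z)=k$.

\begin{lemma}\label{lem:nondeg}
Suppose that $u_n$ is not eventually a rational function of $n$. Then one can compute a non-constant form $a=a_i$, and a residue class $\mathcal A$ modulo the group $\{a(v)-a(0):v\in\Lambda\}$, such that $(a,k)$ is non-degenerate for all large $k\in\mathcal A$.
\end{lemma}

\begin{proof}
Since $I_1$ is invariant, the vectors $T_v(z)\epsilon_j(z)$ and the vectors $\epsilon_j(z+v)$ are related by an invertible matrix over $\F$. For large $k$ this matrix is regular and invertible at the generic point of the hyperplane $a(z)=k$. By (C2), beyond a computable bound $k_0$ the degeneracy of $(a,k)$ depends only on $a$ and the residue class of $k$. So it suffices to show that $u_n$ is eventually rational if all pairs with $k\geq k_0$ are degenerate.

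Assume that they are. Fix $j$ and take $\xi=\epsilon_j(z)$. By (A3) we may increase $k_0$ so that the hyperplanes $a_i(z)=l$, for non-constant $a_i$ and $l\geq k_0$, are pairwise distinct. On such a hyperplane $N_l$ and $\Pi_l$ vanish, and hence so does $N_k$ for all $k\geq l$. It follows that
\[Y_k(z):=\Pi_{k_0-1}(z)\,y_k(z,\epsilon_j(z))\]
is a polynomial in $z$ for all $k\geq k_0$. It satisfies
\begin{equation}\label{eq:Y}
f_z(k)Y_k=g_z(k)Y_{k-1}+\Pi_{k_0-1}H(k).
\end{equation}
By (A2), the degree of $g_z(k)$ in $z$ is at most that of $f_z(k)$. So $\deg Y_k$ is bounded by a constant $J$.

Choose $v\in\Lambda$ such that the $\epsilon_j$, and a polynomial basis of $I_1$, remain linearly independent at $\tau+v$. Then $\xi_v$ is a linear combination of the $\epsilon_j(\tau+v)$. Choose rational affine coordinates in which $z_1$ is one of the $a_i$, and fix the other coordinates at their values at $\tau+v$.

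For $1\leq l\leq J+1$, set $z_1=k+l$. At index $k+l$ the left-hand side of~\eqref{eq:Y} then vanishes. Running~\eqref{eq:Y} backwards for $l$ steps expresses the value of $Y_k$ at $z_1=k+l$ as a fixed rational function of $k$. The divisions are legitimate for large $k$. Indeed, a factor of $g_z(k+l')$ could vanish identically in $k$ only if a root of $g$ differed from the chosen root of $f$ by a rational number, contrary to (A3).

By Lagrange interpolation in $z_1$, the sequence $Y_k(\tau+v)$ is eventually rational in $k$. This holds for each $j$. Hence $y_k(x_v)$ is eventually rational, and by (C3) so is $u_k$.
\end{proof}

\section{Decidability: Admissible Recurrences}\label{sec:main}

We can now state the main results.

\begin{theorem}\label{thm:primes}
Let $\langle u_n\rangle_{n=0}^\infty$ satisfy~\eqref{eq:rel} with $(f,g)$ admissible, and suppose that $u_n$ is not eventually a rational function of $n$. Let $q\in\Z[x]$ have no positive integer root and no root related to an irrational root of $f$. Then one can compute $B,c>0$ such that, for every $n>B$, at least $cn$ primes $p>n$ divide the denominator of $u_n$ and do not divide $q(1)\cdots q(n)$.
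\end{theorem}

\begin{theorem}\label{thm:decide}
The Membership Problem is decidable for the class of recurrences~\eqref{eq:rel} with $(f,g)$ admissible.
\end{theorem}

The proofs occupy Sections~\ref{sub:constants}--\ref{sub:conclusion}.

\subsection{Choice of constants}\label{sub:constants}
Given a subgroup $\Lambda\subseteq\Lambda_0$ of finite index, we make the following choices in order.

First, take $a$ and $\mathcal A$ from Lemma~\ref{lem:nondeg}. Change coordinates over $\Q$ so that $a=z_1$ and $\Lambda\subseteq\Z^e$. Write $z=(z_1,z')$ and $\alpha:=\tau_1$. Take $\kappa$ and $\delta$ from Proposition~\ref{prop:isolated} for $\alpha$ and $\mathcal A$.

Second, choose a perfect square $m$ such that
\begin{equation}\label{eq:m}
\kappa m/8>[\K:\Q]\,(2de^2\sqrt m+1).
\end{equation}
Here and below, $e$ in a constant or an exponent is the number of variables.

Third, choose $\nu>2^m$ such that
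\begin{equation}\label{eq:nu}
r_{\nu-j}\geq(1-1/m)\,r_\nu\qquad(0\leq j\leq2^m).
\end{equation}
This is possible because $r_i$ eventually agrees with a non-zero polynomial in $i$.

Finally, test the following condition:
\begin{enumerate}
\item[(Z)] over $\overline\F$, for each $i<\nu$, the product of a non-zero element of $R_1$ and a non-zero element of $R_i$ is non-zero.
\end{enumerate}
This is a first-order statement about structure constants that we can compute. By Lemma~\ref{lem:relations}, a search through the subgroups $\Lambda$ finds one that passes the test. We fix it from now on.

Choose bases of monomials for $R_0,\dots,R_\nu$. There is a computable non-zero $\Delta\in\OO[z]$ with two properties. The first is that, for every polynomial form $G$ of degree at most $\nu$, the form $\Delta G$ is congruent modulo the $I_i$ to a combination $[G]$ of basis monomials whose coefficients are fixed $\OO[z]$-linear combinations of those of $G$. Note that $[G]=\Delta G$ on the orbit. The second, obtained by quantifier elimination, is that (Z) survives every specialisation of $z$ at which $\Delta\neq0$.

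Now let $n$ be large and put
\[X:=\lfloor n/2^m\rfloor,\qquad Y:=2^mX,\qquad D:=2de\sqrt m\,Y .\]
For $0\leq i<m$, the $i$th \emph{range} is $\mathcal A\cap(2^iX,2^{i+1}X]$. Give each $k$ in the $i$th range the weight $\mu_k:=2^{m-1-i}$. Summing over all the ranges, we have
\begin{equation}\label{eq:weights}
\sum_k\mu_k\leq mY/2,\qquad\text{and also}\qquad k\mu_k\leq Y\ \text{ for each }k .
\end{equation}

\subsection{Prime divisors of the denominator}
Let $\Gamma$ consist of the roots of $fgq$ and the numbers $\ell(\tau)$ for $\ell\in\mathcal L$. Apply Proposition~\ref{prop:isolated} to each range, with $C=2^{m+1}$. In the $i$th range we obtain at least $\kappa2^iX$ integers $k$, which we call \emph{isolated}. Their primes $\pp_k$ satisfy (P1), and satisfy (P2) for all $|j|\leq n$.

These primes lie above rational primes $p>X^{1+\delta}>\max(n,D)$. In particular they are pairwise distinct, and they do not divide any of the fixed non-zero constants in the argument. Call an isolated $k$ \emph{cancelling} if $N_k(x_0)\equiv0\pmod{\pp_k}$.

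\begin{claim}\label{claim:survive}
If $k$ is isolated and not cancelling, then the prime below $\pp_k$ divides the denominator of $u_n$ and does not divide $q(1)\cdots q(n)$.
\end{claim}

\begin{proof}
Suppose that a root $\gamma\neq\alpha$ of $fgq$ is congruent modulo $\pp_k$ to some $j\in\{1,\dots,n\}$. By (P2), $\gamma=s\alpha+r$ and $j=sk+r$. As $\gamma$ is not related to $\alpha$, we have $s\leq0$. For large $X$ this forces $s=0$. So $\gamma=j$ is a positive integer root of $g$, and $j<k$.

Also $\alpha$ is not a root of $gq$, and $k$ is the only integer in $\{1,\dots,n\}$ congruent to $\alpha$. Hence, for $1\leq j\leq n$, the following are units at $\pp_k$: every $q(j)$, every $f(j)$ with $j\neq k$, and every $g(j)$ with $j>k$.

Since $\pp_k$ divides $f(k)$ but not $N_k(x_0)$, the valuation of $u_k$ is negative. By~\eqref{eq:rel} it remains the same at each later step up to $n$.
\end{proof}

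\subsection{The auxiliary polynomial}
We first normalise $N_k$ on the hyperplane $z_1=k$. Let $c_0$ be a common denominator for the coefficients of the $a_i$ and $b_i$, and define
\[L_k(z',\xi):=\Bigl(\frac{c_0^{2k}\lcm(1,\dots,k)}{(k-1)!}\Bigr)^{d}N_k(k,z',\xi).\]

For $k\leq Y$ the coefficients of this linear form are tame. To see this, expand
\[N_k=y\prod_{j\leq k}g_z(j)+\sum_{i=1}^kH(i)\prod_{j<i}f_z(j)\prod_{i<j\leq k}g_z(j).\]
A product of $l$ consecutive factors $j-r$ is $\pm\,l!$ times a binomial coefficient. When $c_0r\in\Z$, that binomial coefficient has denominator dividing $c_0^{2l}$. When $r$ and the $j$ are $O(X)$, it has modulus $e^{O(X)}$. Since $f$ and $g$ both have degree $d$, the factorials in the $i$th summand multiply to $(k-1)!^d/\binom{k-1}{i-1}^d$, and those in the first term to $k!^d$. Finally, $\binom{k-1}{i-1}$ divides $\lcm(1,\dots,k)=e^{O(X)}$.

\begin{claim}\label{claim:aux}
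There is a non-zero combination $Q$ of the basis monomials of $R_\nu$, whose coefficients are tame and of degree less than $D$ in each $z_i$, with the following property. For each $k$ in the $m$ ranges there is a form $Q_k$ of degree $\nu-\mu_k$, whose coefficients are tame and of degree less than $D$ in each $z_i$, such that
\begin{equation}\label{eq:aux}
\Delta Q\equiv\bigl[L_k^{\mu_k}Q_k\bigr]\pmod{(z_1-k)^{\mu_k}} .
\end{equation}
\end{claim}

\begin{proof}
Write the coefficients of $Q$ in the basis $\binom z\mu$, with each $\mu_i<D$. This gives $r_\nu D^e$ unknowns.

Write $Q_k$ as a combination of the basis monomials of $R_{\nu-\mu_k}$. Take its coefficients in the span of the polynomials $(z_1-k)^j\binom{z'}{\mu'}$, where $j<\mu_k$ and each $\mu'_i<D-dY$. This gives $\mu_kr_{\nu-\mu_k}(D-dY)^{e-1}$ further unknowns.

By~\eqref{eq:weights}, $L_k^{\mu_k}$ has degree at most $dY$ in $z'$. So both sides of~\eqref{eq:aux} have degree less than $D+C_0$ in each variable of $z'$, for an integer $C_0$ that does not depend on $X$. We impose~\eqref{eq:aux} by equating Taylor coefficients in $z_1-k$ of order less than $\mu_k$ at each point $z'\in\{0,\dots,D+C_0-1\}^{e-1}$. This gives $\mu_kr_\nu(D+C_0)^{e-1}$ equations.

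By~\eqref{eq:nu}, for large $X$ the equations for $k$ outnumber the unknowns in $Q_k$ by at most
\[\mu_kr_\nu D^{e-1}\Bigl(\frac2m+\frac{edY}D\Bigr).\]
By~\eqref{eq:weights}, the sum of these excesses is at most
\[r_\nu D^e\Bigl(\frac YD+\frac{edmY^2}{2D^2}\Bigr)\leq\frac12r_\nu D^e .\]
So the unknowns outnumber the equations by $\gg X^e$, and there are $O(X^e)$ of each. By Lemma~\ref{lem:taylor}, the equations can be scaled to have coefficients in $\OO$ of size $e^{O(X)}$. Siegel's lemma gives a non-zero solution in $\OO$ of size $e^{O(X)}$.

It remains to see that $Q\neq0$. For large $k$, the polynomial $\Delta$ does not vanish identically on $z_1=k$. At the generic point of this hyperplane (Z) holds, and $L_k$ is non-zero in the specialisation of $R_1$ by Lemma~\ref{lem:nondeg}. If $Q=0$, then comparing the lowest powers of $z_1-k$ in~\eqref{eq:aux} shows that every $Q_k$ is zero. This contradicts the choice of solution.
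\end{proof}

\subsection{Vanishing on the orbit}

\begin{claim}\label{claim:vanish}
There is a computable $\eta>0$ with the following property for large $X$. If in every range at least half of the isolated integers are cancelling, then $\Delta Q$ vanishes at $x_v$ for all $v\in\Lambda$ with $|v|\leq\eta X$.
\end{claim}

\begin{proof}
Let $k$ be cancelling and let $|v|\leq\eta X$. Join $0$ to $v$ by a path of $O(|v|)$ steps, each step being plus or minus a basis vector of $\Lambda$. Along this path, Lemma~\ref{lem:contiguity} requires us to invert only fixed constants and numbers $\ell(\tau)+j$, where $\ell\in\mathcal L$ and $j=O(1+\eta X)$.

These numbers are units at $\pp_k$ if $\eta$ is small. Otherwise (P2) would give $\ell(\tau)=s\alpha+r$ and $-j=sk+r$. But $s\neq0$ since $\ell(\tau)$ is irrational, so that $|sk+r|\gg X$.

Thus $\xi_v$ is integral at $\pp_k$. By (P1), we can reduce (C2) modulo $\pp_k$ at each step of the path. With $k':=k+v_1$ we obtain
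\[\tau_1+v_1\equiv k'\quad\text{and}\quad L_{k'}(x_v)\equiv0\pmod{\pp_k}.\]

Suppose that $k'$ lies in the same range as $k$. As $\pp_k$ lies above a prime larger than $D$, all the polynomials in~\eqref{eq:aux} have coefficients that are integral at $\pp_k$. Evaluate~\eqref{eq:aux}, with $k'$ in place of $k$, at $x_v$, and recall that $[G]=\Delta G$ on the orbit. It follows that $\theta:=(\Delta Q)(x_v)$ is divisible by $\pp_k^{\mu_k}$.

We have $k'\in\mathcal A$ by the definition of $\mathcal A$. So at most $\eta X$ integers $k$ in each range have $k'$ outside that range. For $\eta\leq\kappa/4$, the $i$th range therefore supplies at least $\kappa2^iX/4$ primes, each with exponent $2^{m-1-i}$. If $\theta\neq0$, the product formula yields
\begin{equation}\label{eq:lower}
[\K:\Q]\hgt(\theta)\geq\frac{\kappa m}8\,Y\log X .
\end{equation}

For an upper bound, note that the numbers $\binom{\tau+v}\mu$ with all $\mu_i<D$ have size $e^{O(X)}$. They also have a common denominator of size $(D!)^e\exp(O(X))$. Together with~\eqref{eq:height}, this gives
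\[\hgt(\theta)\leq eD\log X+C_1\nu\eta X\log X+O(X),\]
where $C_1$ does not depend on $\eta$. Take $\eta$ with $C_1\nu\eta\leq1/2$. For large $X$ we then have $\hgt(\theta)\leq(2de^2\sqrt m+1)Y\log X$. By~\eqref{eq:m} this contradicts~\eqref{eq:lower}. Hence $\theta=0$.
\end{proof}

\subsection{Concluding the proofs}\label{sub:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Suppose that in every range at least half of the isolated integers are cancelling. Apply Lemma~\ref{lem:test} to $\Delta Q$. The translates used there have bounded length, so the minor $G$ becomes tame after multiplication by a fixed non-zero polynomial. By Theorem~\ref{thm:zero} there is $v_0\in\Lambda$ with $|v_0|\leq\eta X/2$ and $G(\tau+v_0)\neq0$.

By Claim~\ref{claim:vanish}, the translates of $\Delta Q$ of bounded length all vanish at $x_{v_0}$. So Lemma~\ref{lem:test} shows that $\Delta Q$ vanishes on the orbit, that is, $Q\in I_\nu$. This is impossible, because $Q$ is a non-zero combination of basis monomials of $R_\nu$.

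Hence, for all $n$ beyond a computable bound, some range contains at least $\kappa X/2$ isolated integers that are not cancelling. Their primes lie above at least $\kappa X/(2[\K:\Q])$ distinct rational primes. Since $X=\lfloor n/2^m\rfloor$, the theorem follows from Claim~\ref{claim:survive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Run two searches in parallel. The first looks for a rational function $\rho$ that satisfies~\eqref{eq:rel} identically, together with an index $n_0$ beyond its integer poles such that $u_{n_0}=\rho(n_0)$. It succeeds if and only if $u_n$ is eventually rational. In that case Membership reduces to a finite check and a polynomial equation.

The second search carries out the construction above with $q=1$. It succeeds in all other cases, and returns a bound $B$. If $n$ exceeds both $B$ and the denominator of the target $t$, then some prime divides the denominator of $u_n$ but not that of $t$. So only finitely many indices remain to be checked.
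\end{proof}

\begin{corollary}\label{cor:sums}
Let $(f,g)$ be admissible.
\begin{enumerate}
\item If $g$ has no positive integer root, then one can decide whether a partial sum~\eqref{eq:sum} equals a given rational number.
\item Let $u_n$ and $q$ be as in Theorem~\ref{thm:primes}. Let $\langle t_n\rangle_{n=0}^\infty$ be a rational sequence given by a recurrence $q(n)t_n=\sum_{i=1}^lq_i(n)t_{n-i}$ of any order, with $q_i\in\Z[x]$. Then $\{n:u_n=t_n\}$ is finite and computable.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, apply Theorem~\ref{thm:decide} to $(s_n-t)/w_n$ with target $0$. For the second, a prime in the denominator of $t_n$ divides either $q(1)\cdots q(n)$ or the denominator of an initial value.
\end{proof}

\begin{example}
Let $f(x):=x^2+1$, $g(x):=2x^2$ and $P:=1$. The pair $(f,g)$ is admissible, and the partial sums
\[\langle s_n\rangle_{n=0}^\infty=\Bigl\langle1,\ 2,\ \frac{21}8,\ \frac{107}{36},\ \frac{7273}{2304},\ \dots\Bigr\rangle\]
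converge to ${}_2F_1(1+\mathrm i,1-\mathrm i;1;1/2)$. In the notation of Section~\ref{sec:shift} we have $e=1$, $\tau=\mathrm i$ and $f_z=x^2-z^2$.

The prime $17=f(4)$ divides $w_k$ for $4\leq k\leq16$. Hence $s_n\equiv s_3\equiv11\pmod{17}$ for $4\leq n\leq16$. This one prime excludes all those indices for every target $t\not\equiv11\pmod{17}$. The remaining targets are those for which $17$ cancels at step $4$. Theorem~\ref{thm:primes} shows that, for any fixed target and all large $n$, linearly many primes escape such cancellation.
\end{example}

\section{Discussion}\label{sec:discussion}
Our results do not settle Membership for all recurrences~\eqref{eq:rel}, and each admissibility condition marks a real limit of the method.

Equality of the degrees is what makes the forms $L_k$ tame. Irrational roots are needed for the supply of primes larger than $n^{1+\delta}$, so series with only rational parameters are not covered. The count of irrational roots in (A2) enters in Lemma~\ref{lem:nondeg}, where it excludes summation identities that would make every prime cancel. Without (A3), a prime that enters the denominator through $f$ may be removed by $g$ for structural reasons.

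A natural next target is the Skolem Problem for irreducible recurrences of order two. There a prime in the denominator of the vector $(u_n,u_{n+1})$ need not be visible in its first coordinate, so Claim~\ref{claim:survive} has no evident analogue. Finally, we have made no attempt to estimate the threshold $B$, which depends on the constants in Theorem~\ref{thm:vojta}.

\appendix

\section{Proof of Lemma~\ref{lem:contiguity}}\label{app:contiguity}

Consider pairs $(f,g)$ obtained from $(f_z,g_z)$ by shifting the non-constant roots by integers. For such a pair, consider data $(H,y)$ over $\mathcal R$, with $H$ of any degree. Call two data \emph{equivalent} if they differ by $(\nabla\varphi,\varphi(0))$ for some $\varphi\in\mathcal R[x]$. Passing to equivalent data adds $\varphi(j)$ to $y_j$, and hence adds $\varphi(j)\Pi_j$ to $N_j$.

For $(f_{z+v},g_{z+v})$, the sums of the roots are the same as for the original instance. So by (S1), each class has a unique representative in $E\otimes\mathcal R$. We now define two moves.

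\emph{Raising a non-constant root $a$ of $f$.}
Put $f':=f\cdot(x-a-1)/(x-a)$ and $y_j':=(j-a)y_j$. This sequence solves the recurrence for $(f',g)$ with data
\[(H',y'):=\bigl((x-a-1)H,\,-ay\bigr).\]
A polynomial $\varphi$ is carried to $(x-a)\varphi$, so the move is well defined on classes.

By (A3), $g(a+1)$ is a unit of $\mathcal R$, and so is $a$. Adding $\nabla'c=c(f'-g)$ for a suitable $c\in\mathcal R$ makes any $H'$ vanish at $a+1$. So the move is surjective on classes. If $(H',y')=(\nabla'\varphi',\varphi'(0))$, then evaluation at $a+1$ gives $\varphi'(a)=0$. So $\varphi'=(x-a)\varphi$, and the move is injective on classes.

Since $\Pi_j'=-a\Pi_j/(j-a)$, we have $N_j'=-aN_j$ for all $j$. On the hyperplane $a=k$ we have $H'(k+1)=0$, and hence
\[N'_{k+1}=-a\,g(a+1)\,N_k .\]

\emph{Lowering a non-constant root $b$ of $g$.}
Put $g':=g\cdot(x-b+1)/(x-b)$ and $y_j':=(j-b+1)y_j$. This sequence solves the recurrence for $(f,g')$ with data
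\[(H',y'):=\bigl((x-b+1)H,\,(1-b)y\bigr).\]
Here $f(b-1)$ and $1-b$ are units of $\mathcal R$. The same argument, with evaluation at $b-1$, shows that the move is a bijection on classes. We have $N_j'=(j-b+1)N_j$. In particular, if $a$ is a non-constant root of $f$, then $N_k'=(a-b+1)N_k$ on the hyperplane $a=k$.

The moves commute with one another, since each multiplies $H$ and $y$ by factors that depend only on the root being moved. Define $T_v$ by composing moves and their inverses so as to pass from $(f_z,g_z)$ to $(f_{z+v},g_{z+v})$, and then taking the representative in $E\otimes\mathcal R$. The result does not depend on the order of the moves, which gives (C1). Property (C3) follows from the formulas for $y_j'$.

For (C2), follow one non-constant root of $f$ through this process, together with the value $k$ that it takes on the given hyperplane. For large $k$, all the coefficients that arise are regular at the generic point of the hyperplane. Passing to equivalent data does not change $N_k$ there, because $\Pi_k$ vanishes. By the formulas above, each move multiplies $N_k$ by a unit of $\mathcal R$ that does not depend on $k$. \qed

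\section{Proof of Lemma~\ref{lem:relations}}\label{app:relations}

\emph{Computability.}
We first bound the degrees of generators of $I_i$. Let $\omega$ be a Pl\"ucker vector of $I_i$ with coprime entries in $\K[z]$. The line $\F\omega$ is stable under every $\sigma_v$.

Take $v\in\Lambda$ along the $z_j$-axis, and treat the other variables as constants. A stable line then corresponds to a hypergeometric solution of a linear difference system in $z_j$. Pass to a scalar equation by means of a cyclic vector and apply Petkov\v{s}ek's algorithm~\cite{Petkovsek}. This computes finitely many finite-dimensional spaces of rational vectors, over the algebraic closure of the constants, such that every stable line meets one of them non-trivially. We obtain a bound on the degree of $\omega$ in $z_j$.

Doing this for each $j$ gives a computable bound $J$ on the total degree of $\omega$. By Cramer's rule, $I_i$ has a basis whose coefficients are, up to sign, entries of $\omega$.

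Now enumerate the orbit. At each stage, compute the space of polynomial forms of degree $i$ in $\xi$ and degree at most $J$ in $z$ that vanish at the points listed so far. These finite-dimensional spaces decrease, and eventually consist of forms that vanish on the whole orbit. We can recognise when this has happened, because Lemma~\ref{lem:test} decides whether a given form vanishes on the orbit. At that stage the space spans $I_i$ over $\F$.

\emph{Choice of $\Lambda$.}
For a subgroup $\Lambda$ of finite index, let $W_\Lambda$ be the Zariski closure of its orbit in $\A^e\times\PP(E)$ over $\overline\Q$. By the Noetherian property, we can choose $\Lambda$ so that $W:=W_\Lambda$ is minimal.

The group $\Lambda$ acts by birational maps that preserve the orbit and are local isomorphisms near its points. It therefore permutes the components of $W$. A subgroup of finite index stabilises a component through $x_0$, so $W$ is irreducible by minimality. Moreover $W$ dominates $\A^e$, since $\tau+\Lambda$ is Zariski dense.

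Let $\F'$ be the algebraic closure of $\overline\Q(z)$ in the function field of $W$. It is a finite extension of $\overline\Q(z)$, and every translation in $\Lambda$ lifts to it. Its branch divisor in $\A^e$ is thus invariant under $\Lambda$, and hence empty. By purity of the branch locus and the simple connectedness of $\A^e$, we have $\F'=\overline\Q(z)$.

The generic fibre of $W$ is therefore geometrically integral. Its homogeneous coordinate ring over $\overline\F$ is $R\otimes_\F\overline\F$, which is consequently a domain. \qed

\end{document}
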